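\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{Truncated degree DP-colourability of $K_{s,t}$-minor free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is $k$-truncated degree DP-colourable if it can be DP-coloured whenever each vertex $v$ has $\min\{k,d_G(v)\}$ colours. Lo, Wang, Zhou and Zhu defined $\tau_{DP}(s,t)$ as the least $k$ that suffices for all $s$-connected $K_{s,t}$-minor free graphs other than cycles and complete graphs, and showed that $\tau_{DP}(2,4)=5$. The known general upper bound, due to Zhou, Zhu and Zhu, is superexponential in $s$ and cubic in $t$. This paper determines the order of this function: $\tau_{DP}(s,t)=\Theta(st)$, with absolute constants, for all $t\ge s\ge2$ with $t\ge3$. It also determines the corresponding function for list colouring up to a factor $O(\log s)$.
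\end{abstract}

\section{Introduction}

Assume $G$ is a finite simple graph and $f:V(G)\to\mathbb N$. We call $G$ \emph{$f$-choosable} if it has a proper colouring from any lists in which each vertex $v$ is offered at least $f(v)$ colours. Dvo\v{r}\'ak and Postle \cite{DP} introduced the following stronger notion.

\begin{definition}
An \emph{$f$-cover} $(L,M)$ of $G$ consists of pairwise disjoint sets $L(v)$ with $|L(v)|\ge f(v)$, and of a matching $M_{uv}$, possibly empty, between $L(u)$ and $L(v)$ for every edge $uv$. Two colours joined in one of these matchings are \emph{linked}. An \emph{$(L,M)$-colouring} chooses one colour from each $L(v)$ so that no two chosen colours are linked. If every $f$-cover admits such a colouring, then $G$ is \emph{$f$-DP-colourable}.
\end{definition}

The case $f=d_G$ is well understood. A connected graph is a \emph{GDP-tree} if its blocks are complete graphs and cycles, and a \emph{Gallai-tree} if its blocks are complete graphs and odd cycles. The Gallai-trees are the only connected graphs that are not $d_G$-choosable \cite{ERT}. Bernshteyn, Kostochka and Pron proved the DP-colouring analogue.

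\begin{theorem}[\cite{BKP}]\label{thm-degree}
Assume $G$ is connected and $(L,M)$ is a $d_G$-cover of $G$. If $G$ has no $(L,M)$-colouring, then $G$ is a GDP-tree and $|L(v)|=d_G(v)$ for every vertex $v$.
\end{theorem}

\begin{definition}
Let $f(v)=\min\{k,d_G(v)\}$. An $f$-choosable graph is called \emph{$k$-truncated degree-choosable}, and an $f$-DP-colourable graph is called \emph{$k$-truncated degree DP-colourable}.
\end{definition}

The subject began with a question of Richter on 3-connected planar graphs and with the work of Hutchinson \cite{Hutchinson} on outerplanar graphs. For the planar problem see \cite{ZZZ,JXXZ} and the account in \cite{Zhou}. Zhou, Zhu and Zhu \cite{ZZZ} showed that a bounded $k$ suffices in every proper minor closed family, under the right connectivity assumption. If $s$ is least such that the family omits some $K_{s,t}$, then the assumption is $s$-connectivity, and the graphs $K_{s-1,k^{s-1}}$ show that it cannot be weakened. The quantitative form of their theorem is captured by two functions introduced by Lo, Wang, Zhou and Zhu \cite{LWZZ}.

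\begin{definition}
Consider the $s$-connected $K_{s,t}$-minor free graphs. The least $k$ for which all of them, except Gallai-trees, are $k$-truncated degree-choosable is $\tau(s,t)$. The least $k$ for which all of them, except GDP-trees, are $k$-truncated degree DP-colourable is $\tau_{DP}(s,t)$.
\end{definition}

For $s\ge2$ we have $\tau(s,t)\le\tau_{DP}(s,t)$, as even cycles are 2-choosable. The following results are known.

\begin{theorem}[\cite{ZZZ}]\label{thm-ZZZ}
$\tau_{DP}(s,t)\le 2^{s+2}t\left(4^{s+1}s!\,st(s+t-1)+1\right)$.
\end{theorem}

\begin{theorem}[\cite{LWZZ}]
$\tau(2,4)=\tau_{DP}(2,4)=5$.
\end{theorem}

Recently Zhou \cite{Zhou} proved that the DP-colouring threshold has order $\sqrt t$ for 2-connected graphs with neither a $K_{2,t}$-minor nor a $K_4$-minor. To our knowledge, Theorem~\ref{thm-ZZZ} has remained the only upper bound for general $s$ and $t$. We find the order of $\tau_{DP}$ in both variables.

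\begin{theorem}\label{thm-main}
There are absolute constants $c_1,c_2>0$ such that for all $t\ge s\ge2$ with $t\ge3$,
\[
c_1st\le\tau_{DP}(s,t)\le c_2st
\qquad\text{and}\qquad
c_1\frac{st}{\log s}\le\tau(s,t)\le c_2st .
\]
\end{theorem}

Thus the theorem of \cite{ZZZ} on minor closed families holds with $k=O(st)$, and for DP-colouring this is best possible. Since $K_{s,t}$-minor free graphs are $O(t\sqrt{\log s})$-degenerate \cite{RW}, the lower bounds show that the vertices of small degree increase the number of colours needed by a factor $s^{1-o(1)}$. We do not close the logarithmic gap for $\tau(s,t)$, and we make no attempt to optimize the constants.

As in \cite{ZZZ}, we first colour the vertices of large degree, and must do so without making any component of the remaining graph uncolourable. In \cite{ZZZ} each component is looked after by a single neighbour. A vertex may then be responsible for a number of components that is exponential in $s$. Here the responsibility is shared by a set of neighbours whose size depends on the component. Section~\ref{sec-hyper} proves the extremal result that makes this possible, and Section~\ref{sec-local} proves a version of the local lemma. The upper bound is proved in Section~\ref{sec-upper} and the lower bounds in Section~\ref{sec-lower}.

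\section{Hypergraphs with no $K_{s,t}$-minor}\label{sec-hyper}

All hypergraphs in this paper are uniform. They may have repeated edges, which are counted with multiplicity, and they may be $0$-uniform. Two distinct vertices are \emph{neighbours} if some edge contains both.

\begin{definition}
Assume $u$ and $v$ are neighbours. To \emph{contract $v$ into $u$}, delete all edges containing both, replace $v$ by $u$ in the other edges, and discard $v$. To \emph{delete} a vertex, remove it together with its edges. A hypergraph is \emph{$t$-thin} if no sequence of contractions and deletions of vertices or edges produces $t$ copies of one edge.
\end{definition}

We shall use two simple facts.
\begin{enumerate}
\item[(T1)] An $s$-uniform hypergraph whose vertex-edge incidence graph is $K_{s,t}$-minor free is $t$-thin. Indeed, contracting $v$ into $u$ amounts to contracting a path $v,e,u$ of the incidence graph and passing to a subgraph.
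\item[(T2)] If we take some edges of a $t$-thin hypergraph that all contain a set $P$, and remove $P$ from each of them, then the result is $t$-thin. Indeed, operations on the new hypergraph can be performed on the chosen edges of the old one.
\end{enumerate}

Thomason \cite{Thomason} bounded the size of unbalanced bipartite $K_{s,t}$-minor free graphs, with a constant $4^{s+1}s!\,t$. We first need a bound of this kind without the factorial. The argument of contracting a pair with few common edges goes back to Mader \cite{Mader}.

\begin{lem}\label{lem-base}
There is an absolute constant $C_0$ such that, for $r,n\ge1$, a $t$-thin hypergraph with at most $n$ vertices and with edges of size at most $r$ has at most $C_0^r\,tn$ edges.
\end{lem}
\begin{proof}
Fix $r$, and let $M(n)$ be the largest number of edges of such a hypergraph. Clearly $M(n)\le t2^n$. We claim that for integers $n\ge2$ and $a\ge1$,
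\begin{equation}\label{eq-rec}
M(n)\le M(n-1)+\max\Big\{M(a),\ \frac{r^2M(n)}{an}\Big\}.
\end{equation}
Take an extremal hypergraph with exactly $n$ vertices, and a vertex $v$ in at most $rM(n)/n$ edges. If $v$ has at most $a$ neighbours, then it lies in at most $M(a)$ edges by (T2), and we delete $v$. Otherwise some neighbour $u$ shares at most $r^2M(n)/(an)$ edges with $v$, and we contract $v$ into $u$. This proves \eqref{eq-rec}.

With $a=r^2$, \eqref{eq-rec} says that $M(n)\le M(n-1)+M(r^2)$ or $M(n)/n\le M(n-1)/(n-1)$. By induction, $M(n)\le nM(r^2)$.

If $a\ge2r$ and $n>a$, then \eqref{eq-rec} gives $M(n)\le e^{2r^2/a^2}(M(n-1)+M(a))$. Hence
\[
M(2a)\le(a+1)e^{2r^2/a}M(a).
\]
Apply this to $a=2r,4r,8r,\ldots$ as long as $a<r^2$. There are at most $\log_2r$ steps, so
$M(r^2)\le t\,4^re^{2r}r^{2\log_2r}\le C_0^rt$.
\end{proof}

\noindent{\bf Remark.}
The exponential factor cannot be removed. For $t$ large, take all $s$-subsets of a $2s$-set, each repeated $\lfloor(t-2s-1)/2^s\rfloor$ times. At most $2^s$ of these subsets meet each of $s$ given disjoint sets, so the incidence graph is $K_{s,t}$-minor free. There are $t\,2^{s-o(s)}$ edges.

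\medskip
The next lemma is the main new ingredient. It shows that many edges can occur only if many vertices are charged a high price, and that the price of a vertex need only depend on its position within the edges.

\begin{lem}\label{lem-key}
There is an absolute constant $C_1$ with the following property. Assume $\Gamma$ is a $t$-thin $s$-uniform hypergraph, and each vertex $v$ has a \emph{rank} $\rho(v)\in\{1,\ldots,s\}$. If for every $i$, each edge contains at most $i$ vertices of rank at most $i$, then
\[
|E(\Gamma)|\le t\sum_{v\in V(\Gamma)}C_1^{\rho(v)}s^{\rho(v)-1}.
\]
\end{lem}
\begin{proof}
Let $C_1=16e^{33}C_0^2$, and give every edge weight $1$. We eliminate the vertices one at a time, always taking a vertex $v$ of least rank. Either $v$ is deleted, or it is contracted into a neighbour $u$. In the second case, each edge in which $v$ is replaced by $u$ has its weight multiplied by
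\[
g(v,u)=\min\{(\rho(u)/\rho(v))^3,\ 8s\}\ge1 .
\]
The hypergraph remains $t$-thin, and the condition on ranks is preserved. At the end the total weight is zero. So it suffices to show that a vertex $v$ of least rank $j$ can always be eliminated so that the total weight drops by at most $B=C_1^js^{j-1}t$.

We first show that, at this moment,
\begin{equation}\label{eq-weight}
\text{every edge containing $v$ has weight at most }e^{3j}(8s)^{j-1}.
\end{equation}
Follow the $s$ positions of such an edge through the earlier contractions. All vertices eliminated so far had rank at most $j$. So only positions of initial rank at most $j$ have changed. There are at most $j$ of these, and the $i$th lowest of them had initial rank at least $i$. For that position, the contractions into vertices of rank at most $j$ contribute a factor of at most $(j/i)^3$ in total. There is at most one contraction into a vertex of rank greater than $j$, and it contributes at most $8s$. The position now held by $v$ is one of these positions, and it has had no contraction of the latter kind. As $\prod_{i\le j}(j/i)^3\le e^{3j}$, \eqref{eq-weight} follows.

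Assume to the contrary that every way of eliminating $v$ loses more than $B$. Let $w$ be the total weight of the edges containing $v$. For a neighbour $u$, let $w_u$ be the total weight of the edges containing both $v$ and $u$. Deleting $v$ loses $w$, and contracting it into $u$ loses $w-g(v,u)(w-w_u)$. Therefore
\begin{equation}\label{eq-loss}
w>B,\qquad w_u>B,\qquad w-w_u<\frac{w}{g(v,u)}.
\end{equation}

Let $X$ be the set of neighbours of $v$ of rank less than $2j$. An edge has fewer than $2j$ vertices in $X$, so $\sum_{u\in X}w_u\le2jw$. By \eqref{eq-loss},
\begin{equation}\label{eq-X}
\max\{1,|X|\}\le 2jw/B .
\end{equation}
Let $u_1,\ldots,u_p$ be the other neighbours of $v$, in non-decreasing order of rank. Each of them has $w_{u_r}>w/2$ by \eqref{eq-loss}. Since an edge has at most $i$ vertices of rank at most $i$, fewer than $2i$ of them have rank at most $i$. Thus $\rho(u_r)>r/2$ and $p<2s$.

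Choose a random edge containing $v$, with probability proportional to its weight, and let $Z$ be the set of indices $r$ for which this edge misses $u_r$. By \eqref{eq-loss}, $r\in Z$ with probability less than $1/g(v,u_r)$. So with probability at least $3/4$, $Z$ has no index $r$ with $g(v,u_r)=8s$. The expected sum of the other indices in $Z$ is at most
\[
\sum_{r\ge1}r\min\{1,(2j/r)^3\}\le j(2j+1)+4j^2\le7j^2 .
\]
By Markov's inequality, $\sum_{r\in Z}r\le28j^2$ with probability at least $1/2$. The number of sets of positive integers with sum at most $28j^2$ is at most
\[
e^{28j}\prod_{r\ge1}(1+e^{-r/j})\le e^{29j}.
\]
Hence one value of $Z$ occurs with probability at least $e^{-30j}$.

By \eqref{eq-weight}, at least $e^{-33j}(8s)^{1-j}w$ edges containing $v$ have this value of $Z$. These edges all agree outside $X$. By (T2), their intersections with $X$ form a $t$-thin hypergraph with edges of size less than $2j$. Lemma~\ref{lem-base} and \eqref{eq-X} give
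\[
e^{-33j}(8s)^{1-j}w\le C_0^{2j}\,t\cdot 2jw/B .
\]
So $B\le 2j\,e^{33j}C_0^{2j}(8s)^{j-1}t<C_1^js^{j-1}t$, a contradiction.
\end{proof}

We shall apply Lemma~\ref{lem-key} in the following form. For a positive function $y$ and a set $S$ in its domain, let $y_1(S)\le y_2(S)\le\cdots$ be the values of $y$ on $S$, with multiplicity.

\begin{lem}\label{lem-price}
Assume $\Gamma$ is a $t$-thin $s$-uniform hypergraph, $A\ge2C_1$ and $K=As$. For every positive function $y$ on $V(\Gamma)$,
\[
\sum_{e\in E(\Gamma)}\ \min_{1\le j\le s}\frac{y_j(e)}{K^{j-1}}\le At\sum_{v\in V(\Gamma)}y(v).
\]
\end{lem}
\begin{proof}
Fix $x>0$. Give each vertex $v$ with $y(v)\ge x$ the largest rank $j\le s$ for which $y(v)\ge xK^{j-1}$. The edges for which the displayed minimum is at least $x$ satisfy the condition of Lemma~\ref{lem-key}. So their number is at most
\[
t\sum_{j=1}^sC_1^js^{j-1}\,|\{v:y(v)\ge xK^{j-1}\}| .
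\]
Integrate over $x>0$, and use $\sum_jC_1^j(s/K)^{j-1}\le2C_1\le A$.
\end{proof}

\section{A local lemma for sums}\label{sec-local}

We need to keep many sums of random variables small at the same time. Results of this type were proved by Harris and Srinivasan \cite{HS} by partial resampling. The version below has a short proof in the style of Rosenfeld's counting argument \cite{Rosenfeld}.

\begin{lem}\label{lem-local}
Assume $V$ and $I$ are disjoint finite sets, $\xi_u$ $(u\in V)$ are independent random variables, and $\eta>1$. Consider a finite family of \emph{terms}. Each term $e$ has an \emph{index} $i(e)\in I$, a set $V_e\subseteq V$, and a random value $X_e\ge0$ determined by $(\xi_u:u\in V_e)$. Let $S_e=V_e\cup\{i(e)\}$. If
\[
\sum_{e:\,z\in S_e}\eta^{|S_e|}\,\E X_e\le\eta-1\qquad\text{for every }z\in V\cup I,
\]
then with positive probability $\sum_{e:\,i(e)=i}X_e<1$ for all $i\in I$.
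\end{lem}
\begin{proof}
For $S\subseteq V\cup I$ and $i\in I$, let
\[
F_i(S)=\max\Big\{0,\ 1-\sum_{e:\,i(e)=i,\ S_e\subseteq S}X_e\Big\},\qquad Z(S)=\E\prod_{i\in I}F_i(S).
\]
Each $F_i(S)$ is non-increasing in $S$, and equals $1$ if $i\notin S$. We prove by induction on $|S|$ that $Z(S)\ge Z(S-z)/\eta$ for all $z\in S$. As $Z(\emptyset)=1$, this gives $Z(V\cup I)>0$, as required.

Changing the factors one at a time, we obtain
\[
Z(S-z)-Z(S)\le\sum_{e:\,z\in S_e\subseteq S}\E\Big[X_e\prod_{i\ne i(e)}F_i(S-z)\Big].
\]
The product is at most $\prod_{i\in I}F_i(S-S_e)$, which is independent of $X_e$. By the induction hypothesis, $Z(S-S_e)\le\eta^{|S_e|-1}Z(S-z)$. Thus the right side is at most $\frac{\eta-1}{\eta}Z(S-z)$.
\end{proof}

\section{The upper bound}\label{sec-upper}

Reed and Wood \cite{RW} proved that there is a constant $d_0$ such that, if a graph $F$ has average degree $d\ge d_0$, then every graph of average degree at least $3.895|V(F)|\sqrt{\ln d}$ has an $F$-minor. Apply this to $K_{s,t}$, after enlarging its parts to size at least $d_0$. It follows that for $t\ge s\ge2$, every $K_{s,t}$-minor free graph is $O(t\sqrt{\log s})$-degenerate. Fix an absolute integer constant $A\ge2C_1$ so that all such graphs are $t\sqrt{As}$-degenerate. Let
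\[
K=As,\qquad R=\sqrt K,\qquad \eta=\tfrac{11}{10},\qquad \Lambda=500,\qquad k=10^8A^2st .
\]

\begin{theorem}\label{thm-upper}
For $t\ge s\ge2$, every $s$-connected $K_{s,t}$-minor free graph $G$ that is not a GDP-tree is $k$-truncated degree DP-colourable.
\end{theorem}

Throughout this section, $G$ is such a graph and $(L,M)$ is a cover with $|L(v)|=\min\{k,d_G(v)\}$. Let $H=\{v:d_G(v)>k\}$. By Theorem~\ref{thm-degree} we may assume that $H\ne\emptyset$.

\subsection{The components of $G-H$}

For a component $Q$ of $G-H$, let $N(Q)\subseteq H$ be its set of neighbours. A choice of colours for $N(Q)$ \emph{blocks} $Q$ if $Q$ has no $(L,M)$-colouring that avoids all colours linked to the chosen ones. Let $\Q$ be the set of components of $G-H$ that are GDP-trees. By Theorem~\ref{thm-degree}, no other component can be blocked. So we need an $(L,M)$-colouring of $G[H]$ that blocks no member of $\Q$.

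For $Q\in\Q$ with clique number $\omega(Q)$, let
\[
\mu(Q)=\max\{1,\omega(Q)-s\},\qquad\theta(Q)=\frac{3(\mu(Q)+2s)}{k}.
\]
As $G$ contains no $K_{s+t}$, we have $\mu(Q)\le t$. Hence
\begin{equation}\label{eq-theta}
\theta(Q)\le 9t/k\qquad\text{and}\qquad\theta(Q)\le9s\mu(Q)/k .
\end{equation}
The order in which $Q$ is coloured in the next proof is taken from \cite{ZZZ}.

\begin{lem}\label{lem-count}
Assume $Q\in\Q$, $T\subseteq N(Q)$ and $|T|=n\ge1$. Fix any colours for $N(Q)-T$. Then at most $(k/\eta^4)^n\,\theta(Q)^{\min\{n,s\}}$ choices of colours for $T$ block $Q$.
\end{lem}
\begin{proof}
Let $m=\mu(Q)+s\le2t$. Every connected induced subgraph of $Q$ is a GDP-tree, so it has a vertex of degree at most $m$ that is not a cut-vertex. Thus we can order $V(Q)$ as $x_1,\ldots,x_p$ so that each $Q_i=Q[\{x_i,\ldots,x_p\}]$ is connected and $d_{Q_i}(x_i)\le m$. Let $P_i$ be the set of vertices of $T$ whose first neighbour in this order is $x_i$.

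Let $\psi$ be a blocking choice for $T$. For $i=1,\ldots,p$, colour the vertices of $P_i$ according to $\psi$, one at a time in a fixed order. Then, if $i<p$, give $x_i$ its first available colour, where a colour is \emph{available} if it is not linked to a colour already used. An uncoloured vertex of $Q$ always has at least as many available colours as uncoloured neighbours, so this is possible. It never has more. Otherwise we could colour the rest of $T$ according to $\psi$, and then colour the rest of $Q$, which is connected, by Theorem~\ref{thm-degree}.

Assume $u\in P_i$ is about to be coloured and $a$ vertices of $P_i$ are uncoloured. Then $x_i$ has at most $m+a$ available colours, and $\psi(u)$ must be linked to one of them. Given the earlier values of $\psi$, this leaves at most $m+a$ possibilities for $\psi(u)$. As $|P_i|\le\min\{n,k\}$, the inequality of arithmetic and geometric means shows that the number of blocking choices is at most
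\[
\prod_{i=1}^p\prod_{a=1}^{|P_i|}(m+a)\le x^n,\qquad\text{where } x=m+\frac{\min\{n,k\}+1}{2}.
\]
We have $x\le m+n$ and $x\le0.51k$, so $\eta^4x/k\le3/4$. If $n\le s$, then $\eta^4x/k\le\theta(Q)$. If $n>s$, then $x\le(m+s)n/s$. Since $z(3/4)^{z-1}\le2$ for $z\ge1$, and $2\eta^4<3$, we get
\[
\Big(\frac{\eta^4x}{k}\Big)^n\le\Big(\frac{\eta^4(m+s)}{k}\cdot\frac ns\Big)^s\Big(\frac34\Big)^{n-s}\le\theta(Q)^s.\qedhere
\]
\end{proof}

If $|H|<s$, then $Q=G-H$ is connected and $N(Q)=H$. The graph $G[H]$ has at least $(k-s)^{|H|}$ colourings. By Lemma~\ref{lem-count} and \eqref{eq-theta}, at most $(9t)^{|H|}$ of them block $Q$, and we are done. From now on we assume that $|H|\ge s$. By $s$-connectivity, $|N(Q)|\ge s$ for all $Q\in\Q$.

For a positive function $y$ on $H$ and $Q\in\Q$, let
\[
\pi_y(Q)=\min_{1\le j\le s}\frac{y_j(N(Q))}{K^{j-1}} .
\]

\begin{lem}\label{lem-minor}
$\sum_{Q\in\Q}\mu(Q)\pi_y(Q)\le At\sum_{v\in H}y(v)$.
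\end{lem}
\begin{proof}
We choose a set $S_Q\subseteq N(Q)$ of size $s$ for each $Q\in\Q$. If $\omega(Q)\le s$, choose it arbitrarily and contract $Q$ to a vertex. Otherwise, by Menger's theorem, there are $s$ disjoint paths from a largest clique of $Q$ to $H$, each meeting the clique and $H$ only at its ends. These paths lie in $Q\cup N(Q)$. Let $S_Q$ be their set of ends in $H$, and contract each path onto that end. The other $\mu(Q)$ vertices of the clique become adjacent to all of $S_Q$.

Hence the hypergraph on $H$ with $\mu(Q)$ copies of $S_Q$ for each $Q$ has an incidence graph that is a minor of $G$. By (T1) it is $t$-thin. As $y_j(N(Q))\le y_j(S_Q)$, the result follows from Lemma~\ref{lem-price}.
\end{proof}

\subsection{A partition of $H$ into layers}

We now divide $H$ into layers, and make the neighbours of $Q$ in the lowest few layers responsible for $Q$. The layers come from a system of prices, found by the usual fixed point argument for market equilibria.

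\begin{lem}\label{lem-layers}
There are integers $\ell(v)$ for $v\in H$ and $\ell(Q)$ for $Q\in\Q$ with the following properties, where
\[
T(Q)=\{u\in N(Q):\ell(u)\le\ell(Q)\},\qquad n(Q)=|T(Q)|,\qquad j(Q)=\min\{n(Q),s\}.
\]
\begin{enumerate}
\item Each $v\in H$ has at most $24Ast$ neighbours $u\in H$ with $\ell(u)\ge\ell(v)$.
\item For each $Q$, some $u\in T(Q)$ has $\ell(u)=\ell(Q)$, and every $u\in T(Q)$ has $\ell(u)\ge\ell(Q)-2j(Q)+2$.
\item For each $v\in H$, $\displaystyle\sum_{Q:\,v\in T(Q)}\mu(Q)\,\eta^{-n(Q)}(AK)^{1-j(Q)}\le24At$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h=|H|$ and $\delta=1/(2h)$. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. For $y\in[1,2h+1]^H$ and $v\in H$, define
\[
\nu_y(Q,v)=\sum_{u\in N(Q)}\chi\big(\log_Ry(u)-\log_Ry(v)\big),
\]
\[
D_y(v)=\frac1{tK}\sum_{u\in N_G(v)\cap H}\min\Big\{1,\frac{Ry(u)}{y(v)}\Big\}
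+\frac1{At}\sum_{Q:\,v\in N(Q)}\frac{\mu(Q)\pi_y(Q)}{y(v)}\,\eta^{-\nu_y(Q,v)} .
\]
These functions are continuous in $y$. Write $Y=\sum_{v\in H}y(v)$. We claim that
\begin{equation}\label{eq-demand}
\sum_{v\in H}y(v)D_y(v)\le12Y .
\end{equation}
An edge $uv$ of $G[H]$ contributes at most $2R\min\{y(u),y(v)\}/(tK)$ to this sum. As $G[H]$ is $tR$-degenerate, the edges contribute at most $2Y$ in total. If $v$ is the $i$th vertex of $N(Q)$ in non-decreasing order of $y$, then $\nu_y(Q,v)\ge i$. So $\sum_{v\in N(Q)}\eta^{-\nu_y(Q,v)}\le10$, and by Lemma~\ref{lem-minor} the components contribute at most $10Y$. This proves \eqref{eq-demand}.

Consider the map that replaces each $y(v)$ by the point of $[1,2h+1]$ nearest to $y(v)+D_y(v)-24$. By Brouwer's theorem it has a fixed point $y$. If $y(v)>1$, then $D_y(v)\ge24$. So \eqref{eq-demand} gives $24(Y-h)\le12Y$, that is, $Y\le2h$. Thus no coordinate of $y$ equals $2h+1$, and therefore
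\begin{equation}\label{eq-24}
D_y(v)\le24\qquad\text{for all }v\in H .
\end{equation}

Since $h\delta<1$, there is a real number $a$ such that no $\log_Ry(v)-a$ has fractional part less than $\delta$. Let $\ell(v)=\lfloor\log_Ry(v)-a\rfloor$. By the choice of $a$, only vertices $u$ with $\ell(u)\le\ell(v)$ contribute to $\nu_y(Q,v)$.

If $\ell(u)\ge\ell(v)$, then $Ry(u)>y(v)$. So (1) follows from \eqref{eq-24}.

For $Q\in\Q$, write $y_i=y_i(N(Q))$, and let $j$ attain the minimum in $\pi_y(Q)$. Let $\ell(Q)=\ell(u)$, where $u\in N(Q)$ has $y(u)=y_j$. Then $n(Q)\ge j$. If $j<s$, then $y_{j+1}\ge R^2y_j$, so $n(Q)=j$. In all cases $j=j(Q)$. As $y_1\ge\pi_y(Q)=y_j/R^{2j-2}$, (2) follows.

Finally, let $v\in T(Q)$. Then $\nu_y(Q,v)\le n(Q)$. If $j<s$, then $y(v)\le y_j$. If $j=s$, then $y(v)<Ry_j\le A^{s-1}y_j$. In both cases $\pi_y(Q)/y(v)\ge(AK)^{1-j}$, so (3) follows from \eqref{eq-24}.
\end{proof}

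\subsection{Colouring the layers}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $H_i=\{v\in H:\ell(v)=i\}$. We colour $H_i$ in \emph{stage $i$}, going through the integers $i$ from $\max_v\ell(v)$ down to $\min_v\ell(v)$.

For $Q\in\Q$, let $\lambda(Q)=\min\{\ell(u):u\in N(Q)\}$. Number the vertices of $T(Q)$ from $1$ to $n(Q)$ in non-decreasing order of $\ell$, and let $r_Q(v)$ be the number of $v$. For $\lambda(Q)-1\le i\le\ell(Q)$, let
\[
T_i(Q)=\{u\in N(Q):\ell(u)\le i\}.
\]
Once the layers above $H_i$ are coloured, let $b_i(Q)$ be the number of choices of colours for $T_i(Q)$, from the full sets $L(u)$, that together with the existing colours block $Q$. Define
\[
W_i(Q)=\Lambda^{\,i-\lambda(Q)+1}\,(\eta^2/k)^{|T_i(Q)|}\,b_i(Q).
\]
In particular, $W_{\lambda(Q)-1}(Q)$ is $1$ if the completed colouring of $N(Q)$ blocks $Q$, and is $0$ otherwise.

First we bound the initial value of this quantity. Let $v\in T(Q)$, $n=n(Q)$ and $j=j(Q)$. However the earlier layers are coloured, Lemma~\ref{lem-count}, Lemma~\ref{lem-layers}(2) and \eqref{eq-theta} give
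\[
\eta^{r_Q(v)}W_{\ell(Q)}(Q)\le\eta^{-n}\big(\Lambda^2\theta(Q)\big)^j
\le\eta^{-n}\,\frac{9\Lambda^2s\mu(Q)}{k}\Big(\frac{9\Lambda^2t}{k}\Big)^{j-1}
\le\frac{\mu(Q)\,\eta^{-n}(AK)^{1-j}}{24At}.
\]
The last step uses $k\ge216\Lambda^2A^2st$. By Lemma~\ref{lem-layers}(3), before stage $i$ every uncoloured $v\in H$ satisfies
\begin{equation}\label{eq-start}
\sum_{Q:\,v\in T(Q),\ \ell(Q)=i}\eta^{r_Q(v)}W_i(Q)\le1 .
\end{equation}

We maintain the following conditions before each stage $i$. They hold trivially at the start.
\begin{enumerate}
\item[(C1)] No two colours used so far are linked, and no $Q\in\Q$ with $\lambda(Q)>i$ is blocked.
\item[(C2)] Every uncoloured $v\in H$ satisfies $\sum_{Q:\,v\in T(Q),\ \ell(Q)>i}\eta^{r_Q(v)}W_i(Q)\le1$.
\end{enumerate}
Assume they hold before stage $i$. Together with \eqref{eq-start}, (C2) gives
\begin{equation}\label{eq-two}
\sum_{Q:\,v\in T(Q),\ \ell(Q)\ge i}\eta^{r_Q(v)}W_i(Q)\le2\qquad\text{for every uncoloured }v\in H .
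\end{equation}

By Lemma~\ref{lem-layers}(1), each $u\in H_i$ has at least $k-24Ast\ge k/\eta$ colours that are not linked to a colour used so far. Choose one of them uniformly at random, independently for all $u\in H_i$. Assume $\lambda(Q)\le i\le\ell(Q)$, and let $p=|N(Q)\cap H_i|$. Each colouring of $N(Q)\cap H_i$ has probability at most $(\eta/k)^p$. So $\E\,b_{i-1}(Q)\le(\eta/k)^pb_i(Q)$, and hence
\begin{equation}\label{eq-drop}
\eta^{p}\,\E W_{i-1}(Q)\le W_i(Q)/\Lambda .
\end{equation}

We apply Lemma~\ref{lem-local} with $V=H_i$ and the following terms.
\begin{enumerate}
\item[(a)] For each edge $uv$ of $G[H_i]$, the indicator that the colours of $u$ and $v$ are linked. This term has $V_e=\{u,v\}$ and an index of its own.
\item[(b)] For each $Q$ with $\lambda(Q)=i$, the value $W_{i-1}(Q)$. This term has $V_e=N(Q)\cap H_i$ and an index of its own.
\item[(c)] For each $Q$ with $\lambda(Q)<i\le\ell(Q)$ and each $v\in T_{i-1}(Q)$, the value $\eta^{r_Q(v)}W_{i-1}(Q)$. This term has $V_e=N(Q)\cap H_i$ and index $v$.
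\end{enumerate}
For a term of type (a), $\eta^{|S_e|}\E X_e\le\eta^4/k$. By \eqref{eq-drop}, this quantity is at most $\eta W_i(Q)/\Lambda$ for type (b), and at most $\eta^{r_Q(v)+1}W_i(Q)/\Lambda$ for type (c). We must show that the sum at each $z$ is at most $1/10$.

If $z$ is an index $v$ of type (c), then the sum is at most $2\eta/\Lambda$ by \eqref{eq-two}.

Assume $z=u\in H_i$. The terms of type (a) contribute at most $24Ast\,\eta^4/k<1/20$. If $u\in T(Q)$, then every $v\in T_{i-1}(Q)$ has $r_Q(v)<r_Q(u)$. So $\sum_{v\in T_{i-1}(Q)}\eta^{r_Q(v)}\le10\,\eta^{r_Q(u)}$, and the terms belonging to $Q$ contribute at most $10\,\eta^{r_Q(u)+1}W_i(Q)/\Lambda$. This bound also holds when $\lambda(Q)=i$. By \eqref{eq-two}, the terms of types (b) and (c) contribute at most $20\eta/\Lambda<1/20$.

An index of type (a) or (b) belongs to a single term, and this term was counted at some $u\in H_i$. So the hypothesis of Lemma~\ref{lem-local} holds.

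Hence $H_i$ can be coloured so that the terms with any one index sum to less than $1$. The terms of types (a) and (b) are integers, so they vanish, and (C1) holds for $i-1$. The terms of type (c) give (C2) for $i-1$. After the last stage, $G[H]$ is coloured and no component of $G-H$ is blocked. Therefore $G$ is $(L,M)$-colourable.
\end{proof}

\section{The lower bounds}\label{sec-lower}

Assume $t\ge s\ge2$ and $t\ge3$. Add to $K_{s+t-2}$ a vertex with exactly $s$ neighbours. The resulting graph is $s$-connected, is not a GDP-tree, and has too few vertices for a $K_{s,t}$-minor. It is not $(s+t-3)$-colourable. So both $\tau(s,t)$ and $\tau_{DP}(s,t)$ are at least $t$. It therefore suffices to prove the lower bounds of Theorem~\ref{thm-main} when $s$ is larger than a suitable absolute constant.

\subsection{Stacked graphs with caps}

Our examples are built from the graphs of stacked polytopes, which are closely related to graphs of bounded simple treewidth (see \cite{KU}).

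\begin{definition}
Start with $K_{s+1}$, and call its $s$-subsets \emph{faces}. The following operations may be applied, using each face at most once.
\begin{enumerate}
\item \emph{Stacking} on a face $F$ adds a vertex $v$ adjacent to all of $F$, and creates the $s$ new faces $F-u+v$, $u\in F$.
\item \emph{Capping} a face $F$ adds a copy of $K_m$, called a \emph{cap}, whose vertices are adjacent to all of $F$.
\end{enumerate}
A graph obtained in this way is an \emph{$(s,m)$-graph}. The vertices outside the caps form its \emph{frame}.
\end{definition}

Every face is a clique, and every vertex of a cap has degree $m+s-1$.

\begin{lem}\label{lem-stacked}
If $t\ge s$ and $t>2m\ge2$, then every $(s,m)$-graph is $s$-connected and $K_{s,t}$-minor free.
\end{lem}
\begin{proof}
Each new vertex has at least $s$ earlier neighbours, so the graph is $s$-connected. The construction gives a tree-decomposition. Its bags are the initial $K_{s+1}$, the sets $F+v$, and the sets consisting of a cap and its face. Bags of the last kind are leaves, and all others have size $s+1$. Adjacent bags intersect in a face, and different tree edges correspond to different faces.

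Assume $X_1,\ldots,X_s$ and $Y_1,\ldots,Y_t$ are the branch sets of a $K_{s,t}$-minor. The bags meeting a branch set form a subtree, and the branch set meets the face of every edge of this subtree. If the subtrees of two sets $X_i$ are disjoint, then some tree edge lies in the subtrees of all the $Y_j$. In that case $t=s$, and we interchange the two sides. So we may assume that the subtrees of the $X_i$ pairwise intersect. By the Helly property their intersection $P$ is a non-empty subtree, and each $Y_j$ meets a bag of $P$.

The face of each edge of $P$ meets every $X_i$. A bag of $P$ of size $s+1$ has at most two $s$-subsets that meet every $X_i$, and it has only one if it meets some $Y_j$. Hence $P$ is a path, and only its end bags can meet the $Y_j$. Each end bag has at most $m$ vertices outside $X_1\cup\cdots\cup X_s$. Thus $t\le2m$, a contradiction.
\end{proof}

\subsection{Uncolourable lists and covers}

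Assume $s$ is large. Let $m=\lfloor(t-1)/2\rfloor\ge t/3$, let $q$ be a power of $2$ with $s/40<q\le s/20$, and let $h=2\log_2q$. For a positive integer $b$, to be chosen later, let $k=qb$. We construct an $(s,m)$-graph $G$ in which every frame vertex has the colours $[k]=\{1,\ldots,k\}$.

Fix a set $S$ of $s-2$ vertices of the initial $K_{s+1}$. Stacking on a face that contains $S$ creates two faces containing $S$. So after enough stackings we can choose distinct unused faces $F_\alpha\supseteq S$, one for each map $\alpha:S\to[k]$. Using a separate gadget for each colouring of a few vertices is a standard device, which also appears in \cite{ZZZ,Zhou}.

Let $F_\alpha=S\cup\{x,y\}$. We build on $F_\alpha$ a rooted tree of faces of depth $h$. Each face $F$ in this tree has a \emph{pattern}, which assigns a set $P(u)\subseteq[k]$ to each $u\in F$. A colouring \emph{fits} $F$ if it gives each $u\in F$ a colour in $P(u)$. A face of depth $d$ will consist of
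\begin{itemize}
\item $s-2-d$ vertices $a\in S$, with $P(a)=\{\alpha(a)\}$;
\item the vertices $x$ and $y$, where each of $|P(x)|$ and $|P(y)|$ is $b$ times a power of $2$, and $|P(x)||P(y)|=k^2/2^d$;
\item $d$ further vertices $u$, with $|P(u)|=b$.
\end{itemize}
The root is $F_\alpha$, with $P(x)=P(y)=[k]$.

Assume $F$ has depth $d<h$. One of $P(x)$ and $P(y)$, say $P(x)$, has size at least $2b$. Split it into two equal halves, and split $[k]$ into $q$ sets of size $b$. Stack a vertex $v$ on $F$. For each of the $2q$ pairs consisting of a half and one of the $q$ sets, choose five faces of the form $F-a+v$ with $a\in S\cap F$. All chosen faces can be distinct, since $10q\le s-2-h$. They are the children of $F$. In the pattern of a child, $x$ gets the corresponding half, $v$ gets the corresponding set, and the other vertices keep their sets. Thus
\begin{equation}\label{eq-five}
\text{if a colouring fits $F$, then for every colour of $v$ it fits five children of $F$.}
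\end{equation}

Finally, cap every face of depth $h$. In the pattern of such a face, the $s-2-h$ vertices of $S$ have sets of size $1$, and the other $h+2$ vertices have sets of size $b$. By Lemma~\ref{lem-stacked}, $G$ is $s$-connected and $K_{s,t}$-minor free. It is neither a cycle nor a complete graph, so it is not a GDP-tree.

\begin{lem}\label{lem-list}
If $b=\lceil m/(h+2)\rceil$, then $G$ is not $k$-truncated degree-choosable.
\end{lem}
\begin{proof}
The sets in the pattern of a capped face have total size at most $(s-2-h)+(m+h+1)=m+s-1$. Give all vertices of its cap one list of size $m+s-1$ that contains these sets. Every proper colouring of the frame fits some $F_\alpha$. By \eqref{eq-five}, it fits some capped face. This face is a clique, so it uses $s$ distinct colours from the list of its cap. Only $m-1$ colours remain for a copy of $K_m$.
\end{proof}

In a cover, we can save the factor $h+2$ by sending all the sets of size $b$ to the same $m$ colours of the cap. Two vertices of the face may then forbid the same colour of the cap. We use randomness to overcome this.

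\begin{lem}\label{lem-cover}
If $b=m$, then $G$ is not $k$-truncated degree DP-colourable.
\end{lem}
\begin{proof}
Let the matchings on the edges of the frame be empty. Give each vertex of a cap a copy of $[m+s-1]$, and link equal colours on the edges inside the cap. For each capped face $F$ and each $u\in F$, we choose an injection $\sigma_u:P(u)\to[m+s-1]$, and link the colour $c\in P(u)$ of $u$ to the colour $\sigma_u(c)$ of every vertex of the cap. The vertices of $S\cap F$ send their single colours to distinct elements outside $[m]$. For the other $h+2$ vertices, $\sigma_u$ is a uniformly random bijection onto $[m]$. All these bijections, over all capped faces, are independent.

Let $\varepsilon_d$ be the maximum, over all faces $F$ of depth $d$ and all colourings of $F$ that fit it, of the probability that the colouring extends to all vertices built on $F$. If $F$ is capped and the $s$ images of its colours are distinct, then the cap cannot be coloured. As $h=O(\log s)$, $m\ge s/3$ and $s$ is large,
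\[
\varepsilon_h\le(h+2)^2/m\le m^{-3/4}.
\]
Different children of a face use disjoint sets of random bijections. Since $k=qm\le m^2$, \eqref{eq-five} gives
\[
\varepsilon_d\le k\,\varepsilon_{d+1}^5\le m^2\varepsilon_{d+1}^5\qquad(0\le d<h).
\]
So $\varepsilon_{h-1}\le m^{-7/4}$, and $\varepsilon_d\le m^{-5}$ for all $d\le h-2$. In particular, $\varepsilon_0\le m^{-5}$.

Exactly $k^2\le m^4$ colourings of $F_\alpha$ fit it. Hence the bijections in the tree built on $F_\alpha$ can be chosen so that none of these colourings extends. Make such a choice for every $\alpha$. Every colouring of the frame fits some $F_\alpha$, so $G$ has no colouring from this cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The upper bounds follow from Theorem~\ref{thm-upper}. For large $s$, Lemmas~\ref{lem-cover} and~\ref{lem-list} give
\[
\tau_{DP}(s,t)>qm\ge\frac{st}{120}\qquad\text{and}\qquad\tau(s,t)>\frac{qm}{h+2}\ge\frac{st}{240\log_2s}.
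\]
For bounded $s$, the lower bounds follow from the example at the start of this section.
\end{proof}

\end{document}
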